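\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ndR}{\mathbb{R}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\convp}{\,{\buildrel p \over \longrightarrow}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The limit shape of random cographs and separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

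\begin{document}

\begin{abstract}
We determine the limit shape of the Young diagram of random labelled and unlabelled cographs, and of the Robinson--Schensted diagram of random separable permutations. The bulk of the diagram is a hyperbola multiplied by an explicit log-normal factor. On the logarithmic scale the entire diagram fills a convex region described by the Gamma function.
\end{abstract}

\maketitle

\section{Introduction}

A cograph is a graph that can be assembled from single vertices by disjoint unions and joins, see \citet{CLS}. Separable permutations are built in the same manner from direct and skew sums. Linking any two entries that appear in increasing order turns such a permutation into a cograph. \citet{St} and \citet{BBFGMP} proved that uniform random cographs converge in distribution to the Brownian cographon, a random graphon that is the member $p=1/2$ of a family $(W_p)_{0<p<1}$. The corresponding limit for separable permutations is due to \citet{BBFGP}. These limits describe induced subgraphs of bounded size. Concerning cliques and independent sets, they yield that both have sublinear size, see \citet{BBDFGMP}.

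The way in which a cograph decomposes into cliques and independent sets is recorded by a Young diagram $\lambda$. The sum $\lambda_1+\dots+\lambda_k$ of its first $k$ rows is the largest number of vertices that $k$ cliques can cover, and the columns play the same role for independent sets. For the graph of a separable permutation, $\lambda$ is the Robinson--Schensted shape of the permutation, by the theorem of \citet{Gr}. The limit shape for a uniform permutation was found in the classical works of \citet{LS} and \citet{VK}. We solve the same problem in the Brownian universality class.

We let $\mG_n$ denote any of the following random graphs with $n$ vertices, and $\lambda$ its diagram. The three \emph{uniform models} are the uniform labelled cograph, the uniform unlabelled cograph, and the graph of a uniform separable permutation. For these we put $p=1/2$. The \emph{sampled model} is the graph sampled from $W_p$, for a fixed $0<p<1$. Its diagram is also the Robinson--Schensted shape of a sample from the Brownian separable permuton with parameter $p$.

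\begin{theorem}\label{te:bulk}
Let $t=\log n$, and let $g_t$ be the normal density with mean $(1-p)t$ and variance $4\log(2)\,p(1-p)\,t$. In each of the four models,
\begin{align}\label{eq:bulk}
\sqrt{\log n}\;\sup_{k\ge1}\left|\frac{k\lambda_k}{n}-g_t(\log k)\right|\convp0
\qquad\text{and}\qquad
\frac1n\sum_{k\ge1}\left|\lambda_k-\frac nk\,g_t(\log k)\right|\convp0 .
\end{align}
\end{theorem}

Throughout, $\convp$ and $o_p(\cdot)$ refer to convergence in probability as $n\to\infty$, and logarithms are natural. For the uniform models the theorem says that, uniformly in $k$,
\[
\lambda_k=\frac{n}{k\sqrt{2\pi\log(2)\log n}}\left(\exp\left(-\frac{\log^2(k/\sqrt n)}{2\log(2)\log n}\right)+o_p(1)\right).
\]
Thus the limit shape is deterministic although the graphon is random, and the three models share it with identical constants. It gives the asymptotics of the \emph{cochromatic number} $z(\mG_n)$, the least number of cliques and independent sets that together cover all vertices. For a permutation, this is the least number of monotone subsequences into which it can be split.

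\begin{corollary}\label{co:col}
Let $p=1/2$. Then
\[
z(\mG_n)=(2+o_p(1))\,\frac{\sqrt n}{(2\pi\log(2)\log n)^{1/4}} .
\]
Moreover, uniformly in $k\ge 1$, the largest $k$-colourable induced subgraph of $\mG_n$ has
\[
n\,\Phi\left(\frac{\log(k/\sqrt n)}{\sqrt{\log(2)\log n}}\right)+o_p(n)
\]
vertices, where $\Phi$ is the standard normal distribution function.
\end{corollary}

Our second theorem describes the diagram at all polynomial scales, including those that carry a vanishing fraction of the boxes. Set
\begin{align}\label{eq:defc}
c(\gamma)=\frac{\Gamma(1-\gamma)^2}{\Gamma(1-2\gamma)},\qquad
\cC_p=\{(a,b)\in(0,1)^2 : p\,c(a)+(1-p)\,c(b)=0\},
\end{align}
and let $\alpha(p)\in(1/2,1)$ be the solution of $c(1/(2\alpha))=-(1-p)/p$.

\begin{theorem}\label{te:log}
In each of the four models, the set $\{(\log i/\log n,\log j/\log n) : i,j\in\mathbb N,\ j\le\lambda_i\}$ converges in probability, for the Hausdorff distance, to the convex region
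\[
\cK_p=\{(x,y)\in[0,\infty)^2 : bx+ay\le 1/2\text{ for all }(a,b)\in\cC_p\}.
\]
In particular, for $0\le x<\alpha(1-p)$,
\begin{align}\label{eq:rows}
\frac{\log\lambda_{\lceil n^x\rceil}}{\log n}\convp\inf_{(a,b)\in\cC_p}\frac{1/2-bx}{a}.
\end{align}
\end{theorem}

The curved boundary of $\cK_p$ runs from $(0,\alpha(p))$ through $(1-p,p)$ to $(\alpha(1-p),0)$, and Section~\ref{sec:limit} parametrizes it explicitly. Since $\alpha(1/2)\approx0.8152$, a uniform cograph has chromatic number $n^{0.8152\ldots+o_p(1)}$, while $n^{1/2+o(1)}$ colours suffice for all but $o_p(n)$ of its vertices.

Earlier work in this universality class concerns the first row and the first column. \citet{BDG} gave power-law bounds for them in the sampled model. \citet{ABBDS} proved for that model that $\lambda_1/n^{\alpha(p)}$ converges almost surely. The exponent $\alpha(p)$ is theirs, and their equation for it agrees with the one above by the duplication formula. The endpoints of Theorem~\ref{te:log} yield the same exponent in the uniform models, as predicted in \citet[Conj.~1.6]{BDG}. We do not address the finer question of a limit law for $\lambda_1$. Limit shapes for samples from permutons were obtained by \citet{Sj} in the absolutely continuous case, where rows have length of order $\sqrt n$, and by \citet{Du} for rows of linear length. Neither regime describes our models. We refer to \citet{BFW} for a survey. To our knowledge, no limit shape was previously known for any of the four models.

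The proof of Theorem~\ref{te:bulk} has three parts. First, we dissect a rectangle inscribed in the diagram along the cotree, in the spirit of the dissections of \citet{BSST}. This expresses a row of $\lambda$ as an average over rows of small subtrees, whose positions are known up to a small error. Second, an entropy argument shows that this error does not matter. Entropy increments are a classical route to local limit theorems, see \citet{Ba}. Third, the positions follow a random walk along the path from the root to a random leaf. For Theorem~\ref{te:log} we compare $\max_i i^b\lambda_i^a$ with a recursive parameter of the cotree and determine its tail by stochastic comparison. The idea that such an exponent is fixed by a balance of second-order tail terms appears in \citet{ABBDS} for the first row, but we do not use their results. The unlabelled model is handled through the branching structure of P\'olya trees from \citet{PS} and \citet{St}.

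We write $C$ for positive constants that may change from line to line. They depend only on the model and on parameters that are held fixed.

\section{Cotrees and Young diagrams}

\subsection{The diagram of a cotree}

By a \emph{cotree} we mean a finite rooted tree $T$ whose internal vertices carry signs $\oplus$ or $\ominus$. The signs need not alternate, and outdegree one is allowed. The associated cograph has the leaves as vertices. Two leaves are adjacent if their lowest common ancestor has sign $\oplus$. We write $|T|$ for the number of leaves, $T(v)$ for the fringe subtree at $v$, and $n_v=|T(v)|$. The \emph{branches} of $T$ are the fringe subtrees at the children of the root. We write $\lambda(T)$ for the diagram of the cograph and $\lambda'$ for the conjugate of $\lambda$. The following facts are known, see \citet{EH}.

\begin{lemma}\label{le:rec}
If the root of $T$ has sign $\oplus$, then $\lambda_i(T)=\sum_B\lambda_i(B)$ for all $i$, where $B$ runs over the branches. If it has sign $\ominus$, then $\lambda'_j(T)=\sum_B\lambda'_j(B)$ for all $j$. Reversing all signs conjugates the diagram. The cograph can be covered by $k$ cliques and $l$ independent sets if and only if $\lambda_{k+1}\le l$.
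\end{lemma}

\begin{proof}
We use induction. A clique of a join is a union of cliques of the branches, so rows add. A clique of a disjoint union lies in one branch, so the rows of the branches are merged and sorted, which means that columns add. The third claim follows. In a join, the least admissible $l$ for a given $k$ is additive over the branches. In a union, the least admissible $k$ for a given $l$ is additive. As $\lambda_{k+1}\le l$ is equivalent to $\lambda'_{l+1}\le k$, this proves the last claim.
\end{proof}

We identify $\lambda$ with the union of the squares $(i-1,i]\times(j-1,j]$ with $j\le\lambda_i$. For real $i>0$ we put $\lambda(i)=\lambda_{\lceil i\rceil}$, and we set $\lambda(0)=\infty$. The \emph{profile} of $T$ is the function
\[
u_T(x)=e^x\lambda(e^x)/|T|,\qquad x\in\ndR .
\]
It is a probability density, and $u_T(\log k)=k\lambda_k/|T|$. Moreover,
\begin{align}\label{eq:prof}
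u_T(x)\le\min(1,e^x),\qquad u_T(x)=0\text{ for }x>\log|T|,\qquad e^{-x}u_T(x)\text{ is non-increasing}.
\end{align}

\subsection{Dissecting a rectangle}

Let $T$ have $n$ leaves. For a vertex $v$, let $I_v$ be the product of the ratios $n_{v'}/n_{v''}$ over all edges on the path from the root to $v$ whose parent end $v'$ has sign $\ominus$. Here $v''$ denotes the child end. Define $J_v$ likewise with $\oplus$, and put $w_v=n_v/n$. Then $I_vJ_v=n/n_v$. A \emph{cut} is a set of vertices that meets each path from the root to a leaf exactly once.

\begin{lemma}\label{le:rect}
Let $\cA$ be a cut, $x\in\ndR$ and $L>0$. With $x_v=x-\log I_v$,
\[
\sum_{v\in\cA}w_v\inf_{|y-x_v|\le L}u_{T(v)}(y)-3e^{-L/2}\le u_T(x)\le\sum_{v\in\cA}w_v\sup_{|y-x_v|\le L}u_{T(v)}(y)+3e^{-L/2}.
\]
\end{lemma}

\begin{proof}
Call $(i,j)\in[0,\infty)^2$ a boundary point of $\lambda$ if $\lambda(i+)\le j\le\lambda(i)$. This is equivalent to $\lambda'(j+)\le i\le\lambda'(j)$. We assign to each vertex $v$ a boundary point $(i_v,j_v)$ of $\lambda^v:=\lambda(T(v))$. The root receives $(i,j)=(e^x,\lambda(e^x))$. If $v$ has sign $\oplus$, then by Lemma~\ref{le:rec} we can give its children boundary points with first coordinate $i_v$ whose second coordinates sum to $j_v$. If $v$ has sign $\ominus$, we exchange the roles of the coordinates. We claim that
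\begin{align}\label{eq:three}
\sum_{v\in\cA}i_vj_v=ij,\qquad\sum_{v\in\cA}w_vI_vi_v=i,\qquad\sum_{v\in\cA}w_vJ_vj_v=j .
\end{align}
Indeed, each sum is unchanged when a vertex is replaced by its children. For the second sum, note that $I_vi_v$ is passed on unchanged at a $\oplus$ vertex, and $w_vI_v$ is passed on unchanged at a $\ominus$ vertex. The third sum is symmetric.

Thus $u_T(x)=\sum_{v\in\cA}w_v\,i_vj_v/n_v$, and $i_vj_v/n_v\le1$ for each $v$. Put $R=e^{L/2}$, and call $v$ good if $I_vi_v\le Ri$ and $J_vj_v\le Rj$. By \eqref{eq:three} and Markov's inequality, the other vertices of $\cA$ have total weight at most $2/R$. As $ij\le n$, a good vertex satisfies
\[
\log i_v\le x_v+L/2\qquad\text{and}\qquad j_v\le Rn_ve^{-x_v}.
\]
If $\log i_v\ge x_v-L$, then $i_vj_v/n_v$ lies between the value of $u_{T(v)}$ at $\log i_v$ and its right limit there. Hence it lies between the infimum and the supremum in the statement. Otherwise $i_v<e^{x_v-L}$, so that $\lambda^v(e^{x_v-L})\le j_v$. Then both $i_vj_v/n_v$ and $u_{T(v)}(x_v-L)$ are at most $Re^{-L}=1/R$. Summing over $v$ gives the two bounds.
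\end{proof}

\section{The limit region}\label{sec:limit}

For $\gamma<1$ we have
\begin{align}\label{eq:cint}
1-c(\gamma)=\int_0^1\gamma r^{-\gamma-1}\left((1-r)^{-\gamma}-1\right)dr .
\end{align}
For $\gamma<0$ this is the Beta integral, and both sides are analytic in $\operatorname{Re}\gamma<1$. It follows that $c(0)=1$, $c'(0)=0$, and $c'<0$ on $(0,1)$. Furthermore, $c(1/2)=0$ and $c(1-)=-\infty$. Hence $\cC_p$ is a smooth arc with endpoints $(1/(2\alpha(p)),0)$ and $(0,1/(2\alpha(1-p)))$. For $(a,b)\in\cC_p$ put
\begin{align}\label{eq:param}
P(a,b)=\frac{\big((1-p)c'(b),\;p\,c'(a)\big)}{2\big(p\,a\,c'(a)+(1-p)\,b\,c'(b)\big)} .
\end{align}
Since $c'(0)=0$, this point moves continuously from $(0,\alpha(p))$ to $(\alpha(1-p),0)$. The next proof shows that it traces the boundary of $\cK_p$.

\begin{lemma}\label{le:convex}
Let $\Lambda\subset[0,\infty)^2$ be compact and closed under decreasing either coordinate within $[0,\infty)$. If $\max_{(x,y)\in\Lambda}(bx+ay)=1/2$ for all $(a,b)\in\cC_p$, then $\Lambda=\cK_p$.
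\end{lemma}

\begin{proof}
Clearly $\Lambda\subset\cK_p$. Let $(x,y)\in\Lambda$ attain the maximum for $(a,b)$. The function $(\tilde a,\tilde b)\mapsto\tilde bx+\tilde ay$ on $\cC_p$ is maximal at $(a,b)$, so its derivative along the arc vanishes there. Together with $bx+ay=1/2$, this forces $(x,y)=P(a,b)$. So $\Lambda$ contains all points $P(a,b)$.

Now let $(x,y)\in\cK_p$ with $0<x<\alpha(1-p)$. By continuity, some $P(a,b)$ has the form $(x,\tilde y)$. As $bx+a\tilde y=1/2$, we have $y\le\tilde y$, and hence $(x,y)\in\Lambda$. Such points are dense in $\cK_p$, because $\cK_p$ is convex and lies in the strip $0\le x\le\alpha(1-p)$.
\end{proof}

\section{Random cotrees}

\subsection{A sampling procedure}

Let $(\xi,\mF)$ be a random pair consisting of a non-negative integer and a finite, possibly empty, forest. Let $\zeta$ be the number of leaves of $\mF$. We grow a tree $\mT$ from a blue root. Each blue vertex receives, according to an independent copy of $(\xi,\mF)$, a number $\xi$ of blue children and the trees of $\mF$ as further branches. The vertices of these forests are green. In the uniform models the root gets a fair random sign, and signs alternate along every path. In the sampled model the signs are independent and equal to $\oplus$ with probability $p$. We let $\mT_n$ be $\mT$ conditioned on $|\mT|=n$.

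The cograph of $\mT_n$ is distributed like $\mG_n$ for the following choices. In the first three, $\mF$ is a single leaf if $\xi=0$ and is empty otherwise, and $\Prb(\xi=1)=0$.
\begin{enumerate}
\item For the sampled model, $\Prb(\xi=0)=\Prb(\xi=2)=1/2$. See \citet[Sec.~4]{St}.
\item For labelled cographs, $\Prb(\xi=k)=\log^{k-1}(2)/k!$ for $k\ge2$. See \citet[Lem.~5.1]{St}.
\item For separable permutations, $\Prb(\xi=k)=(1-2^{-1/2})^{k-1}$ for $k\ge2$. This makes all plane trees with $n$ leaves and no outdegree one equally likely. With alternating signs, these trees encode separable permutations bijectively.
\item For unlabelled cographs, let $A(z)$ count unlabelled rooted trees without outdegree one by leaves, and let $\rho$ be its radius of convergence. By \citet[Lem.~6.2]{St}, there is a pair $(\xi,\mF)$ with
\[
\Ex[z^\xi w^\zeta]=\frac{1}{A(\rho)}\Big(\rho w+\exp\Big(A(\rho)z+\sum_{i\ge2}A(\rho^iw^i)/i\Big)-1-A(\rho)z\Big)
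\]
for which each such tree $T$ appears with probability $\rho^{|T|}/A(\rho)$. We have attached a green leaf to each childless blue vertex, which does not affect the cograph.
\end{enumerate}
We only use the following properties. It holds that $\Ex[\xi]=1$, and $\xi+\zeta$ has a finite exponential moment. If $\xi\le1$ then $\zeta\ge1$, so all leaves are green. The events $\{\xi=2,\ \mF=\emptyset\}$ and $\{\xi=0,\ \mF\text{ is a single leaf}\}$ have positive probability. Finally,
\begin{align}\label{eq:size}
\varrho_n:=\Prb(|\mT|=n)\sim\mathrm{const}\cdot n^{-3/2},
\end{align}
and $\varrho_n>0$ for all $n\ge1$. For \eqref{eq:size}, see \citet[Thm.~VII.3]{FS} in the first three cases. For the fourth model, all these properties are contained in \citet[Sec.~6.1 and 6.2]{St}.

\subsection{The spine decomposition}

Mark a uniform leaf of $\mT_n$. Let $v_0,\dots,v_D$ be its blue ancestors, listed from the lowest one to the root. Put $S_k=n_{v_k}$ and $X_k=S_k-S_{k-1}$, and let $\mT^{(k)}$ be the fringe subtree at $v_k$ with its marked leaf.

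Following the size-biasing method of \citet{LPP}, we compare this with an infinite line $v_0,v_1,\dots$ defined under a probability measure $\Q$. The vertex $v_0$ receives a copy of $(\xi,\mF)$ biased by $\zeta$, and a uniform leaf of its forest is marked. Each $v_k$ with $k\ge1$ independently receives a copy biased by $\xi$, and $v_{k-1}$ is a uniform one of its blue children. All other blue children grow independent copies of $\mT$. Signs are assigned as before, in the uniform models starting from a fair coin at $v_0$.

Under $\Q$ the $X_k$ are independent copies of a variable $X\ge1$, and they are independent of $S_0$. Both $X$ and $S_0$ are the size of a forest plus a random number of copies of $|\mT|$, where the size and the number have exponential moments. If a sum of $k$ copies equals $y$, then one of them is at least $y/k$, so this event has probability at most $Ck^{5/2}y^{-3/2}$. Also, the tail of the sum is asymptotic to $k$ times the tail of $|\mT|$. Dominated convergence gives
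\begin{align}\label{eq:X}
q(y):=\Q(X>y)\sim\mathrm{const}\cdot y^{-1/2},\qquad\Q(X=y)+\Q(S_0=y)\le Cy^{-3/2}.
\end{align}
Set $V(n)=\sum_{k\ge0}\Q(S_k=n)$ and $U(n)=\sum_{k\ge0}\Q(X_1+\dots+X_k=n)$.

Let $T$ be a cotree with a marked leaf that has $k+1$ blue ancestors. Multiplying the probabilities at all vertices shows that $\Prb(\mT=T)=\Ex[\zeta]\,\Q(\mT^{(k)}=T)$, where the mark is ignored on the left. Hence $V(n)=n\varrho_n/\Ex[\zeta]$, and for any function $f\ge0$ of marked trees,
\begin{align}\label{eq:spine}
\Ex[f(\mT_n)]=\frac{1}{V(n)}\sum_{k\ge0}\Ex_\Q\big[f(\mT^{(k)});\,S_k=n\big].
\end{align}
The same computation with a marked blue vertex gives, for $f\ge0$,
\begin{align}\label{eq:many}
\Ex\Big[\sum_{v\text{ blue}}f\big(\mT(v),|\mT|-n_v\big)\Big]=\sum_{s\ge0}U(s)\,\Ex[f(\mT,s)].
\end{align}
Since $V$ is the convolution of $U$ with the law of $S_0$, and $\Q(S_0=1)>0$, we have
\begin{align}\label{eq:UV}
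V(n)\asymp n^{-1/2},\qquad U(n)\le C(n+1)^{-1/2},\qquad\sum_{s\le n}U(s)\ge\sqrt n/C .
\end{align}

\begin{lemma}\label{le:ac}
Let $\tau$ be the first index with $S_\tau>n/2$.
\begin{enumerate}
\item It holds that $\Prb(\tau=0)\le Cn^{-1/2}$. On $\{\tau\ge1\}$, the law of $\mT^{(\tau-1)}$ under $\Prb$ is at most $C$ times its law under $\Q$.
\item Let $1\le m\le n/2$, and let $\kappa$ be the last index with $S_\kappa\le m$. Then $\Prb(S_0>m)\le Cm^{-1/2}$, and for any function $f\ge0$ of cotrees,
\[
\Ex\big[f(\mT_n(v_\kappa));\,S_0\le m\big]\le C\sum_{k=1}^m\frac{\Ex[f(\mT_k)]}{\sqrt{k(m-k+1)}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:spine}, $\Prb(\tau=0)=V(n)^{-1}\sum_{s>n/2}\Q(S_0=s)U(n-s)\le Cn^{-1/2}$. At a marked tree of size $s\le n/2$, the ratio of the two laws equals
\[
\frac{1}{V(n)\,q(n/2-s)}\sum_{y>n/2-s}\Q(X=y)\,U(n-s-y).
\]
The terms with $s+y\le3n/4$ contribute $O(1)$, since $U(n-s-y)\le CV(n)$ for them. The other terms have $y>n/4$, so their sum is $O(1/n)$, whereas $V(n)q(n/2-s)\ge1/(Cn)$. This proves the first part. It allows us to prove the second part under $\Q$. There the bound on $S_0$ follows from \eqref{eq:X}, and the expectation equals $\sum_{k\le m}V(k)\,q(m-k)\,\Ex[f(\mT_k)]$.
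\end{proof}

\section{The bulk of the diagram}

In this section we prove Theorem~\ref{te:bulk} and Corollary~\ref{co:col}.

\subsection{Entropy and flatness}

We measure the roughness of a profile by
\[
\Omega(T)=\sum_{\ell\in\mathbb Z}\Big(\sup_{[\ell,\ell+1]}u_T-\inf_{[\ell,\ell+1]}u_T\Big).
\]
The next proposition shows that $\Omega(\mT_k)$ is small for most $k$ on the logarithmic scale.

\begin{proposition}\label{pro:flat}
For all $N\ge16$ it holds that $\sum_{k\le N}k^{-1}\Ex[\Omega(\mT_k)^4]\le C\log\log N$.
\end{proposition}

\begin{proof}
\emph{Step 1: Entropy.} Let $n=|T|$ and $H(T)=-\int u_T\log u_T$. Integrating first over $j$ verifies that
\[
nH(T)=-\iint_{\lambda}\big(1+\log(ij/n)\big)\,di\,dj .
\]
So $H$ is invariant under conjugation of the diagram. A single leaf has $H=1$. We compare $u_T$ with the density proportional to $\min(1,e^x)$ on $(-\infty,\log n]$. Gibbs' inequality and \eqref{eq:prof} then give $H(T)\le1+\log(1+\log n)$.

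For an internal vertex $v$ put $\gap(v)=n_vH(T(v))-\sum_B|B|H(B)$, where $B$ runs over the branches of $T(v)$. Telescoping yields
\begin{align}\label{eq:tele}
\sum_v\gap(v)=nH(T)-n\le n\log(1+\log n).
\end{align}
If $v$ has sign $\oplus$, then $u_{T(v)}=\sum_B(|B|/n_v)u_B$. Hence $\gap(v)$ is the sum of the relative entropies of the $u_B$ with respect to $u_{T(v)}$, weighted by $|B|$. For the sign $\ominus$ the same holds with the profiles of the conjugate diagrams. In particular, $\gap(v)\ge0$.

Write $d(B_1,B_2)=\|u_{B_1}-u_{B_2}\|_1$, and let $d'$ be the same distance for the conjugate diagrams. If $v$ has sign $\oplus$ and exactly two branches, then Pinsker's inequality gives
\begin{align}\label{eq:pinsker}
\gap(v)\ge\tfrac14\min(|B_1|,|B_2|)\,d(B_1,B_2)^2 .
\end{align}
For the sign $\ominus$ the same holds with $d'$.

\emph{Step 2: Independent trees have similar profiles.} Take the expectation of \eqref{eq:tele} for $\mT$ on the event $|\mT|\le2N$. By \eqref{eq:size}, the result is at most $C\sqrt N\log\log N$. By \eqref{eq:many} and \eqref{eq:UV}, it is at least $\Ex[\gap(\mathrm{root});|\mT|\le N]\sqrt N/C$. Hence, for all $N\ge16$,
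\[
\Ex[\gap(\mathrm{root});\,|\mT|\le N]\le C\log\log N .
\]
Let $B_1,B_2$ be independent copies of $\mT$. In the uniform models we condition them on having the same prescribed root sign. We claim that
\begin{align}\label{eq:dd}
\Ex\big[\min(|B_1|,|B_2|)\,(d+d')(B_1,B_2)^2;\ |B_1|,|B_2|\le N\big]\le C\log\log N .
\end{align}
With positive probability the root of $\mT$ has two blue children and no forest. So \eqref{eq:pinsker} proves the claim in the sampled model. In the uniform models it proves the bound for $d$ when the root signs are $\ominus$, and for $d'$ when they are $\oplus$.

For the two remaining cases, note that with positive probability a tree with a given root sign has exactly two branches, of which the first has a single leaf. The second is then a copy $B$ of $\mT$ with the opposite root sign. Adding one box to $\lambda(B)$ changes its profile, and that of its conjugate, by at most $2/|B|$ in $L^1$. So the bound for one root sign, applied with $N+1$, implies the bound for the other. This proves \eqref{eq:dd}.

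\emph{Step 3: Profiles are almost shift invariant.} Put $\delta_h(T)=\|u_T(\cdot+h)-u_T\|_1$. This is an even and subadditive function of $h$. By \eqref{eq:prof} we have $\delta_h\le2(e^h-1)$ for $h\ge0$, and subadditivity improves this to $\delta_h\le2|h|$. In particular, $\delta$ is $2$-Lipschitz in $h$.

Let $|B_1|=k$, $|B_2|=l$ and $r=l/k$. Stretch the diagram of $B_1$ by the factor $r$, either in the coordinate $j$ or in the coordinate $i$. The symmetric differences of these two sets with the diagram of $B_2$ have areas $l\,d(B_1,B_2)$ and $l\,d'(B_1,B_2)$. Their symmetric difference with each other has area $l\,\delta_{\log r}(B_1)$. Therefore
\[
\delta_{\log(l/k)}(B_1)\le(d+d')(B_1,B_2).
\]
We insert this in \eqref{eq:dd}, with $3N$ in place of $N$, and keep only the sizes $k\le N$ and $k\le l\le3k$. For these, $k\varrho_k\varrho_l\asymp k^{-2}$. In the uniform models we also average over the root sign. This gives
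\[
\sum_{k\le N}\frac1{k^2}\sum_{l=k}^{3k}\Ex\big[\delta_{\log(l/k)}(\mT_k)^2\big]\le C\log\log N .
\]
Put $\omega(T)=\int_0^1\delta_h(T)\,dh\in(0,1]$. Rounding $ke^h$ up to an integer $l$ and using the Lipschitz bound, we get $\omega^2\le2k^{-1}\sum_{l=k}^{3k}\delta_{\log(l/k)}^2+8k^{-2}$. Hence
\begin{align}\label{eq:omega}
\sum_{k\le N}k^{-1}\Ex[\omega(\mT_k)^2]\le C\log\log N .
\end{align}

\emph{Step 4: Oscillations.} Write $u=u_T$, $\bar u_\ell=\int_\ell^{\ell+1}u$ and $E_\ell=\int_{\ell-1}^{\ell+2}|u-\bar u_\ell|$. Then $\sum_\ell\bar u_\ell=1$ and $\sum_\ell E_\ell\le\int_{-2}^2\delta_h\,dh\le8\omega$. Let $0<\eta\le1$ and $x\in[\ell,\ell+1]$. By \eqref{eq:prof},
\[
e^{-\eta}\Big(\bar u_\ell-\frac{E_\ell}{\eta}\Big)\le\frac{e^{-\eta}}{\eta}\int_x^{x+\eta}u\le u(x)\le\frac{e^{\eta}}{\eta}\int_{x-\eta}^xu\le e^{\eta}\Big(\bar u_\ell+\frac{E_\ell}{\eta}\Big).
\]
Summing over $\ell$ gives $\Omega\le C(\eta+\omega/\eta)$. The choice $\eta=\sqrt\omega$ yields $\Omega^4\le C\omega^2$, and \eqref{eq:omega} completes the proof.
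\end{proof}

In view of Lemma~\ref{le:ac}, we define
\[
\bar\Omega(m)=\sum_{k=1}^m\frac{\Ex[\Omega(\mT_k)]}{\sqrt{k(m-k+1)}} .
\]

\begin{corollary}\label{co:m}
For large $t$ there is an integer $m$ with $\frac12t^{1/4}\le\log m\le t^{1/4}$ and $\bar\Omega(m)\le t^{-1/20}$.
\end{corollary}

\begin{proof}
Let $M=\exp(t^{1/4})$. We have $\sum_{m\ge k}m^{-1}(m-k+1)^{-1/2}\le Ck^{-1/2}$. By H\"older's inequality and Proposition~\ref{pro:flat},
\[
\sum_{m\le M}\frac{\bar\Omega(m)}{m}\le C\sum_{k\le M}\frac{\Ex[\Omega(\mT_k)]}{k}\le C(\log M)^{3/4}(\log\log M)^{1/4}.
\]
So some $m\in[\sqrt M,M]$ satisfies $\bar\Omega(m)\le C(\log\log M/\log M)^{1/4}=O(t^{-1/16}\log t)$.
\end{proof}

\subsection{A random walk along the spine}

We now study the shift $\log I_v$ from Lemma~\ref{le:rect} at the vertex $v=v_\kappa$. In this subsection $t=\log n$. All estimates are uniform in the integers $m$ and $L$ with
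\begin{align}\label{eq:range}
\tfrac13t^{1/4}\le\log m\le2t^{1/4},\qquad1\le L\le3\log t .
\end{align}
Put $\Delta_k=\log(S_k/S_{k-1})$. On the event $S_0\le m$, the shift is
\[
Z:=\log I_{v_\kappa}=\sum_{\kappa<k\le D,\ v_k\text{ has sign }\ominus}\Delta_k .
\]

\begin{lemma}\label{le:walk}
There are a $\sigma$-field $\cG$ and an event $\cE\in\cG$ with $\Prb(\cE)=1-o(t^{-1/2})$ such that the following holds. The sign of the root is $\cG$-measurable. On $\cE$ we have $S_0\le m$, and the tree $\mT_n(v_\kappa)$ is determined by $\cG$. Moreover, on $\cE$, the conditional law of $Z$ given $\cG$ is within Kolmogorov distance $O(t^{-1/2}\log t)$ of a normal law with mean $(1-p)t+O(t^{1/4})$ and variance $(4\log(2)p(1-p)+o(1))t$. All error bounds are deterministic.
\end{lemma}

\begin{proof}
Call $k$ \emph{inner} if $\kappa+2\le k\le\tau-1$. We first show that, with probability $1-o(t^{-1/2})$,
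\begin{enumerate}
\item[(a)] $S_0\le m$, $S_{\tau-1}\ge n/(2t^6)$, and $\Delta_k\le6\log t$ for all $1\le k<\tau$;
\item[(b)] $\sum_{k\text{ inner}}\Delta_k^2=(4\log(2)+o(1))t$;
\item[(c)] $\sum_{k,\,k+1\text{ inner}}\log\big(1+\min(X_k,X_{k+1})/S_{k-1}\big)\le1/t$.
\end{enumerate}
These events are determined by $\mT^{(\tau-1)}$. By Lemma~\ref{le:ac} we may therefore work under $\Q$.

The probability that $\Delta_k>6\log t$ for some $1\le k\le\tau$ is at most $\sum_{s\le n}V(s)\,q(s(t^6-1))=O(t^{-2})$. Together with $\Q(S_0>m)\le Cm^{-1/2}$, this gives (a). By \eqref{eq:X}, $\min(X_1,X_2)$ has a finite moment of order $3/4$. So the sum in (c) has expectation at most $C\sum_{s>m}V(s)s^{-3/4}\le Cm^{-1/4}$, and Markov's inequality gives (c).

For (b), dominated convergence shows that for $r\in\{1,2,4\}$, as $s\to\infty$,
\[
\Ex_\Q[\Delta_k^r\mid S_{k-1}=s]=\int_0^\infty ry^{r-1}q\big(s(e^y-1)\big)\,dy\sim\mu_r\,q(s),\qquad\mu_r=\int_0^\infty\frac{ry^{r-1}\,dy}{\sqrt{e^y-1}} .
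\]
The integral $\int_0^\infty e^{-\theta y}(e^y-1)^{-1/2}dy$ is the Beta function $B(\theta+\frac12,\frac12)$. Evaluating it and its derivative at $\theta=0$ gives $\mu_1=\pi$ and $\mu_2=4\pi\log2$.

Let $\sum^*$ denote summation over the indices $k$ with $m<S_{k-1}\le n/2$, and put $\Theta=\sum^*q(S_{k-1})$. Then $\Ex_\Q[\Theta]\le\sum_{s\le n}V(s)q(s)\le Ct$. For $r=1,2$, the sum $\sum^*\Delta_k^r$ has compensator $(\mu_r+o(1))\Theta$, and the difference is a martingale with second moment $O(t)$. With probability $1-O(t^{-3/4})$, both differences are at most $t^{7/8}$ in absolute value. If $S_0\le m$ and $\Delta_k\le6\log t$ for all $k\le\tau$, then $\sum^*\Delta_k=\log(S_\tau/S_{\kappa+1})=t+O(t^{1/4})$. It follows that $\sum^*\Delta_k^2=(\mu_2/\mu_1+o(1))t$. Dropping the term $k=\tau$ gives (b).

We return to $\Prb$. On (a), the inner $\Delta_k$ sum to $t+O(t^{1/4})$, and the remaining $\Delta_k$ with $k>\kappa$ sum to $O(\log t)$. We define $\cG$ on the event $S_0\le m$, and let it contain all information on the complement.

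In the sampled model, let $\cG$ be generated by $\mT_n(v_\kappa)$, all sizes $S_k$, and the signs of the $v_k$ with $k$ not inner. Given $\cG$, each inner $\Delta_k$ is counted in $Z$ independently with probability $1-p$.

In the uniform models, group the inner indices into pairs $(\kappa+2,\kappa+3),(\kappa+4,\kappa+5),\dots$, leaving at most one over. Let $\cG$ be generated by $\kappa$, $\tau$, $D$, $\mT_n(v_\kappa)$, the signs of all $v_k$, the unpaired $X_k$, and the unordered pairs $\{X_k,X_{k+1}\}$. Exchanging the two values in a pair affects neither $\kappa$ nor $\tau$, and by \eqref{eq:spine} it preserves the law. So given $\cG$, the orders within the pairs are independent and uniform. For a pair $(k,k+1)$ put
\[
A=\log(1+X_k/S_{k-1}),\qquad A'=\log(1+X_{k+1}/S_{k-1}),\qquad\epsilon=A+A'-\Delta_k-\Delta_{k+1}.
\]
The numbers $\Delta_k+\Delta_{k+1}$ and $\epsilon$ are $\cG$-measurable, and $0\le\epsilon\le\min(A,A')$. We have $\Delta_k=A$ and $\Delta_{k+1}=A'-\epsilon$. Exactly one of $v_k,v_{k+1}$ has sign $\ominus$. Hence the pair contributes
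\[
\tfrac12(\Delta_k+\Delta_{k+1})\pm\tfrac12\epsilon\pm\tfrac12(A-A')
\]
to $Z$, with a $\cG$-measurable choice of sign. The last term is conditionally symmetric. Its variance $(A-A')^2/4$ differs from $(\Delta_k^2+\Delta_{k+1}^2)/4$ by at most $AA'/2\le t\min(A,A')/2$. By (c), these errors and the terms $\epsilon$ sum to $O(1)$.

In all models, therefore, $Z$ is conditionally a sum of independent terms. On (a), (b) and (c), its conditional mean and variance are as claimed, and each term deviates from its mean by at most $6\log t$. Let $\cE\in\cG$ be the event that $S_0\le m$ and these three bounds hold. The Berry--Esseen theorem finishes the proof.
\end{proof}

Let $u_T^+(z)$ and $u_T^-(z)$ be the supremum and the infimum of $u_T$ on $[\lfloor z\rfloor-L,\lfloor z\rfloor+L]$. Then $\sum_{\ell\in\mathbb Z}(u_T^+-u_T^-)(\ell)\le2L\,\Omega(T)$. As consecutive windows overlap, it follows that
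\begin{align}\label{eq:env}
\|u_T^\pm-u_T\|_1\le2L\,\Omega(T),\qquad\text{and $u_T^\pm$ has total variation at most }4L\,\Omega(T).
\end{align}
Let $\cA_m$ be the cut formed by the vertices with $n_v\le m$ that are closest to the root. We define
\[
\Sigma^\pm(T,z)=\sum_{v\in\cA_m}w_v\,u^\pm_{T(v)}(z-\log I_v)\in[0,1].
\]

\begin{lemma}\label{le:mean}
Uniformly in $z\in\ndR$ and in \eqref{eq:range}, and conditionally on either sign of the root,
\[
\Ex[\Sigma^\pm(\mT_n,z)]=g_t(z)+o(t^{-1/2})+O\big(t^{-1/2}\log^2(t)\,\bar\Omega(m)\big).
\]
\end{lemma}

\begin{proof}
The left side is the expectation of $u^\pm_{\mT_n(v)}(z-\log I_v)$, where $v$ is the vertex of $\cA_m$ on the path to the marked leaf. The complement of $\cE$ contributes $o(t^{-1/2})$. On $\cE$ we have $v=v_\kappa$. Write $B=\mT_n(v_\kappa)$, and let $g$ be the density of the normal law in Lemma~\ref{le:walk}. Then $\|g\|_\infty=O(t^{-1/2})$, $\|g'\|_\infty=O(1/t)$, and $\|g-g_t\|_\infty=o(t^{-1/2})$. Integration by parts and \eqref{eq:env} give
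\[
\Ex[u_B^\pm(z-Z)\mid\cG]=\int u_B(y)\,g(z-y)\,dy+O\big(t^{-1/2}\log(t)\,L\,\Omega(B)\big).
\]
By \eqref{eq:prof}, $\int|y|u_B(y)\,dy\le1+\log m$. So the integral equals $g(z)+O(t^{-3/4})=g_t(z)+o(t^{-1/2})$. By Lemma~\ref{le:ac}, $\Ex[\Omega(B);\cE]\le C\bar\Omega(m)$. The sign of the root is $\cG$-measurable and takes each value with probability at least $\min(p,1-p)$. Conditioning on it therefore changes the error terms by at most a constant factor.
\end{proof}

\subsection{Applying the dissection to random cotrees}

\begin{proof}[Proof of Theorem~\ref{te:bulk}]
Take $m$ from Corollary~\ref{co:m} and $L=\lceil2\log t\rceil+2$. We apply Lemma~\ref{le:rect} with the cut $\cA_m$ and the radius $L-2$. For each integer $z$ and all $x\in[z,z+1)$ this gives
\begin{align}\label{eq:sandwich}
\Sigma^-(\mT_n,z)-3/t\le u_{\mT_n}(x)\le\Sigma^+(\mT_n,z)+3/t .
\end{align}
To show that these sums are concentrated, we use a second cut $\cA_N$ with $N=\lfloor n/t^{10}\rfloor$. For large $n$ we have $m\le N$, and so
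\[
\Sigma^\pm(\mT_n,z)=\sum_{r\in\cA_N}w_r\,\Sigma^\pm(\mT_n(r),z-\log I_r).
\]
Call $r\in\cA_N$ \emph{regular} if it is blue and $n_r\ge n/t^{20}$. By Lemma~\ref{le:ac}, the other vertices of $\cA_N$ have expected total weight $O(t^{-5})$. With high probability their weight is thus at most $1/t$.

Condition on the sizes and root signs of the fringe subtrees at the regular vertices, and on everything outside these subtrees. The subtrees are then independent, and the one at $r$ is a copy of $\mT_{n_r}$ with a given root sign. We have $\log n_r=t+O(\log t)$ and $0\le\log I_r\le20\log t$. In particular, $m$ and $L$ satisfy \eqref{eq:range} with $\log n_r$ in place of $t$. By Lemma~\ref{le:mean} and the choice of $m$, each term $\Sigma^\pm(\mT_n(r),z-\log I_r)$ has conditional mean $g_t(z)+o(t^{-1/2})$, uniformly in $r$ and $z$. The weighted sum has conditional variance at most $\sum_rw_r^2\le t^{-10}$. Chebyshev's inequality and a union bound over the integers $0\le z\le t$ yield
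\[
\max_{0\le z\le t}|\Sigma^\pm(\mT_n,z)-g_t(z)|=o_p(t^{-1/2}).
\]
Together with \eqref{eq:sandwich} and $\|g_t'\|_\infty=O(1/t)$, this proves the first limit in \eqref{eq:bulk} for the rows $k\le n$. For $k>n$ we have $\lambda_k=0$, and $g_t(\log k)$ is exponentially small in $t$.

For the second limit, fix $R>0$ and consider the rows with $|\log k-(1-p)t|\le R\sqrt t$. The sum of $1/k$ over these rows is $O(\sqrt t)$, so by the first limit they contribute $o_p(1)$. The sum of $g_t(\log k)/k$ over these rows converges to a number that tends to $1$ as $R\to\infty$, and the sum over all $k$ converges to $1$. Since $\sum_k\lambda_k=n$, the remaining rows are negligible as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:col}]
By Lemma~\ref{le:rec}, $z(\mG_n)=\min_{k\ge0}(k+\lambda_{k+1})$. Put $k_0=\sqrt n\,(2\pi\log(2)t)^{-1/4}$. Theorem~\ref{te:bulk} gives $\lambda_{k+1}=(1+o_p(1))k_0^2/k$ uniformly for $k_0/4\le k\le4k_0$. The minimum of $k+\lambda_{k+1}$ over this range is $(2+o_p(1))k_0$. For smaller $k$, monotonicity of the rows gives $\lambda_{k+1}\ge3k_0$ with high probability. Larger $k$ are not optimal either.

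The largest $k$-colourable induced subgraph has $\lambda_1'+\dots+\lambda'_k$ vertices. For $p=1/2$ the diagrams $\lambda$ and $\lambda'$ have the same law, so the second claim follows by summing the second limit in \eqref{eq:bulk}.
\end{proof}

\section{The diagram on the logarithmic scale}

In this section we prove Theorem~\ref{te:log}. We fix $(a,b)\in\cC_p$.

\subsection{A recursive parameter}

Define $W(T)=1$ for a single leaf. Otherwise set
\[
W(T)=\Big(\sum_BW(B)^{1/a}\Big)^a\qquad\text{or}\qquad W(T)=\Big(\sum_BW(B)^{1/b}\Big)^b,
\]
according to whether the root has sign $\oplus$ or $\ominus$. As $a,b<1$, we have
\begin{align}\label{eq:sub}
1\le\max_BW(B)\le W(T)\le\sum_BW(B)\le|T| .
\end{align}

\begin{lemma}\label{le:W}
Let $W^*(T)$ be the maximum of $i^bj^a$ over the boxes $(i,j)$ of $\lambda(T)$. Then
\[
W^*(T)\le W(T)\le(1+\log|T|)\,W^*(T).
\]
\end{lemma}

\begin{proof}
The first inequality follows by induction. For the sign $\oplus$ we have $\lambda_i(T)\le\sum_B(W(B)i^{-b})^{1/a}=(W(T)i^{-b})^{1/a}$, and the sign $\ominus$ is symmetric. For the second inequality, put
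\[
M(T)=\int_0^\infty\lambda(i)^a\,d(i^b)=\int_0^\infty\lambda'(j)^b\,d(j^a).
\]
A single leaf has $M=1$. By Lemma~\ref{le:rec} and the reverse Minkowski inequality, $M(T)^{1/a}\ge\sum_BM(B)^{1/a}$ for the sign $\oplus$, and $M(T)^{1/b}\ge\sum_BM(B)^{1/b}$ for the sign $\ominus$. Hence $W\le M$. Finally, $\lambda(i)^a\le W^*\min(1,i^{-b})$, and $\lambda(i)=0$ for $i>|T|$. So $M\le(1+\log|T|)W^*$.
\end{proof}

\subsection{The tail in the unconditioned tree}

The next lemma is a variant of the second-order expansion for random sums by \citet{OW}. We include a proof. Put $\nu=\Ex[\xi(\xi-1)]/2>0$.

\begin{lemma}\label{le:OW}
Let $\theta>0$ with $a\theta<1$, and let $\beta\in\ndR$. Suppose that $Y\ge1$ has a bounded density and that $\Prb(Y>x)=x^{-\theta}+\beta x^{-2\theta}$ for all large $x$. Let $Y_1,Y_2,\dots$ be independent copies of $Y$, independent of $(\xi,\zeta)$. Then for $\eta=0$ and for $\eta=\zeta$, as $x\to\infty$,
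\[
\Prb\Big(\Big(\eta^{1/a}+\sum_{k\le\xi}Y_k^{1/a}\Big)^a>x\Big)=x^{-\theta}+\big(\beta-\nu c(a\theta)+o(1)\big)x^{-2\theta}.
\]
The same holds with $b$ in place of $a$.
\end{lemma}

\begin{proof}
Put $\gamma=a\theta$ and $y=x^{1/a}$. The variable $Y^{1/a}$ has tail $G(y)=y^{-\gamma}+\beta y^{-2\gamma}$ for large $y$. Its density satisfies $f(y)\le Cy^{-\gamma-1}$ and $f(y)\sim\gamma y^{-\gamma-1}$. Let $R_k$ be the sum of $k$ copies. Since the largest summand is at least $R_k/k$, the density of $R_k$ is at most $Ck^3y^{-\gamma-1}$. Conditioning on the last summand gives
\[
\Prb(R_{k+1}>y)-\Prb(R_k>y)-G(y)=\int_0^1\Prb(y-yr<R_k\le y)\,yf(yr)\,dr-G(y)\Prb(R_k>y).
\]
The integrand is at most $Ck^3y^{-2\gamma}((1-r)^{-\gamma}-1)r^{-\gamma-1}$. So the right side is $O(k^3y^{-2\gamma})$, and by induction $\Prb(R_k>y)\sim ky^{-\gamma}$. Dominated convergence and \eqref{eq:cint} now show that the right side, multiplied by $y^{2\gamma}$, tends to $k(1-c(\gamma))-k=-kc(\gamma)$. We sum over $0\le k<\xi$ and take expectations, using $\Ex[\xi]=1$ and dominated convergence again. This yields
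\[
\Prb(R_\xi>y)=G(y)-(\nu c(\gamma)+o(1))y^{-2\gamma},
\]
which is the claim for $\eta=0$. The probability that $\zeta^{1/a}>y^{(1-\gamma)/2}$ decays faster than any power of $y$. Since $G(y-y^{(1-\gamma)/2})-G(y)=o(y^{-2\gamma})$, the claim for $\eta=\zeta$ follows.
\end{proof}

\begin{proposition}\label{pro:tail}
It holds that $\Prb(W(\mT)>x)=x^{-1+o(1)}$ as $x\to\infty$. In the uniform models this holds conditionally on either sign of the root.
\end{proposition}

\begin{proof}
Fix $\theta>0$ with $\theta\ne1$ and $a\theta,b\theta<1$. Put $\Xi=p\,c(a\theta)+(1-p)\,c(b\theta)$. Since $c$ is strictly decreasing and $(a,b)\in\cC_p$, we have $\Xi>0$ for $\theta<1$ and $\Xi<0$ for $\theta>1$.

We give each blue vertex a \emph{type}. In the uniform models the type is its sign, and in the sampled model there is only one type. To each type $s$ we attach a variable $Y^s$ as in Lemma~\ref{le:OW}. In the sampled model we take $\beta=0$. In the uniform models we take $\beta=0$ for the type $\ominus$, and $\beta=\nu(c(b\theta)-c(a\theta))/2$ for the type $\oplus$.

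Consider a blue vertex of type $s$. Give its blue children independent values, each distributed like the variable attached to the child's type. Replace its forest by one further value $\eta\in\{0,\zeta\}$. Let $\tilde Y^s_\eta$ be the result of one step of the recursion for $W$. In every case, Lemma~\ref{le:OW} gives
\[
\Prb(\tilde Y^s_\eta>x)=\Prb(Y^s>x)-(\nu\Xi+o(1))x^{-2\theta}.
\]
Hence there is an $x_0\ge1$ such that for all $x\ge x_0$ and all types,
\begin{align}\label{eq:compare}
\Prb(\tilde Y^s_\zeta>x)\le\Prb(Y^s>x)\quad\text{if }\theta<1,\qquad\Prb(\tilde Y^s_0>x)\ge\Prb(Y^s>x)\quad\text{if }\theta>1 .
\end{align}
Let $W^s$ denote $W(\mT)$ when the root has type $s$.

Suppose that $\theta<1$. Choose $R\ge1$ such that $\Prb(W^s>R)\le\Prb(Y^s>x_0)$ for all $s$. Let $W^s_h\le W^s$ be the value obtained when all blue vertices at height $h$ are given the value $0$. We show by induction on $h$ that $\Prb(W_h^s>Rx)\le\Prb(Y^s>x)$ for all $x$ and $s$. This is trivial for $h=0$ and for $x<1$. For $1\le x<x_0$ it follows from the choice of $R$. For $x\ge x_0$, note that the recursion is monotone and homogeneous, and that by \eqref{eq:sub} the forest at the root contributes no more than a single value $\zeta\le R\zeta$. So the induction hypothesis shows that $W^s_{h+1}$ is stochastically smaller than $R\tilde Y^s_\zeta$, and \eqref{eq:compare} applies. As $\mT$ is almost surely finite, $W^s_h=W^s$ for large $h$. Thus $\Prb(W^s>x)\le Cx^{-\theta}$.

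Suppose that $\theta>1$. Now let $W_h^s$ be the value obtained when the blue vertices at height $h$ are given independent copies of the variables attached to their types. Then $W_h^s\ge1$. We show by induction that $\Prb(W_h^s>x/x_0)\ge\Prb(Y^s>x)$ for all $x$ and $s$. This is trivial for $h=0$ and for $x<x_0$. For $x\ge x_0$ it follows from \eqref{eq:compare}, since $W^s_{h+1}$ is stochastically larger than $\tilde Y^s_0/x_0$. Letting $h\to\infty$ gives $\Prb(W^s>x)\ge x^{-\theta}/C$ for $x\ge1$.

As $\theta$ may be taken arbitrarily close to $1$, the proof is complete.
\end{proof}

\subsection{Applying the tail estimate to conditioned trees}

\begin{proposition}\label{pro:Wn}
It holds that $\log W(\mT_n)/\log n\convp1/2$.
\end{proposition}

\begin{proof}
For $k\ge1$, let $F_k$ be the sum of $W(B)$ over the branches $B$ at $v_k$ that do not contain the marked leaf. By \eqref{eq:sub}, $W(\mT_n)\le S_0+\sum_{k=1}^DF_k$. Lemma~\ref{le:ac} shows that $S_0\le n^{1/4}$ with high probability. Let $0<\theta<1$. Proposition~\ref{pro:tail} gives $\Ex_\Q[F_1^\theta]<\infty$. Under $\Q$, the law of $(F_k,X_k)$ does not depend on $k$, and this pair is independent of $(S_{k-1},X_{k+1},X_{k+2},\dots)$. By \eqref{eq:UV}, the convolution of $U$ and $V$ is bounded. Hence \eqref{eq:spine} yields
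\[
\Ex\Big[\Big(\sum_{k=1}^DF_k\Big)^\theta\Big]\le\Ex\Big[\sum_{k=1}^DF_k^\theta\Big]=\frac{1}{V(n)}\sum_{s,y}V(s)\,\Ex_\Q[F_1^\theta;X_1=y]\,U(n-s-y)\le C\sqrt n .
\]
The upper bound follows by Markov's inequality, since $\theta$ may be taken close to $1$.

For the lower bound, fix $0<\varepsilon<1/4$ and put $k_n=\lfloor n^{1/2-\varepsilon}\rfloor$. By \eqref{eq:X}, $\Q(S_{k_n}\le n/2)\to1$. Under $\Q$ and given the signs on the spine, the branches hanging off different spine vertices are independent. By Proposition~\ref{pro:tail}, each $v_k$ with $k\ge1$ has such a branch $B$ with $W(B)>n^{1/2-2\varepsilon}$ with probability at least $n^{-1/2+2\varepsilon+o(1)}$. With high probability this happens for some $k\le k_n<\tau$, and then $W(\mT^{(\tau-1)})>n^{1/2-2\varepsilon}$ by \eqref{eq:sub}. Lemma~\ref{le:ac} transfers this event to $\Prb$, and $W(\mT_n)\ge W(\mT^{(\tau-1)})$.
\end{proof}

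\begin{proof}[Proof of Theorem~\ref{te:log}]
Let $\Lambda_n\subset[0,1]^2$ be the set in the statement. By Lemma~\ref{le:W} and Proposition~\ref{pro:Wn},
\[
\max_{(x,y)\in\Lambda_n}(bx+ay)\convp1/2\qquad\text{for each }(a,b)\in\cC_p .
\]
Every subsequence has a further subsequence along which this holds almost surely for all $(a,b)$ in a countable dense subset of $\cC_p$. Let $\Lambda$ be any Hausdorff limit point of $\Lambda_n$ along it. By continuity, $\max_\Lambda(bx+ay)=1/2$ for all $(a,b)\in\cC_p$. Since $\lambda$ is a Young diagram, $\Lambda$ is closed under decreasing either coordinate. Lemma~\ref{le:convex} gives $\Lambda=\cK_p$. The non-empty compact subsets of $[0,1]^2$ form a compact space, so $\Lambda_n\convp\cK_p$.

The right side of \eqref{eq:rows} is the height of $\cK_p$ above $x$. It is concave and upper semicontinuous on $[0,\alpha(1-p)]$, and hence continuous. As the rows of $\lambda$ are non-increasing, \eqref{eq:rows} follows from the Hausdorff convergence.
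\end{proof}

\begin{thebibliography}{99}

\bibitem[Adhikari et~al.(2025)]{ABBDS}
A.~Adhikari, J.~Borga, T.~Budzinski, W.~Da~Silva and D.~S\'enizergues. The longest increasing subsequence of Brownian separable permutons. arXiv:2506.19123 (2025).

\bibitem[Barron(1986)]{Ba}
A.~R. Barron. Entropy and the central limit theorem. \emph{Ann. Probab.} \textbf{14}, 336--342 (1986).

\bibitem[Bassino et~al.(2018)]{BBFGP}
F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin and A.~Pierrot. The Brownian limit of separable permutations. \emph{Ann. Probab.} \textbf{46}, 2134--2189 (2018).

\bibitem[Bassino et~al.(2022a)]{BBFGMP}
F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot. Random cographs: Brownian graphon limit and asymptotic degree distribution. \emph{Random Structures Algorithms} \textbf{60}, 166--200 (2022).

\bibitem[Bassino et~al.(2022b)]{BBDFGMP}
F.~Bassino, M.~Bouvel, M.~Drmota, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot. Linear-sized independent sets in random cographs and increasing subsequences in separable permutations. \emph{Comb. Theory} \textbf{2} (2022). arXiv:2104.07444.

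\bibitem[Borga et~al.(2024)]{BDG}
J.~Borga, W.~Da~Silva and E.~Gwynne. Power-law bounds for increasing subsequences in Brownian separable permutons and homogeneous sets in Brownian cographons. \emph{Adv. Math.} \textbf{439} (2024). arXiv:2303.17030.

\bibitem[Borga et~al.(2026)]{BFW}
J.~Borga, V.~F\'eray and P.~Winkler. Permutons. arXiv:2611.12104 (2026).

\bibitem[Brooks et~al.(1940)]{BSST}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone and W.~T. Tutte. The dissection of rectangles into squares. \emph{Duke Math. J.} \textbf{7}, 312--340 (1940).

\bibitem[Corneil et~al.(1981)]{CLS}
D.~G. Corneil, H.~Lerchs and L.~Stewart Burlingham. Complement reducible graphs. \emph{Discrete Appl. Math.} \textbf{3}, 163--174 (1981).

\bibitem[Dubach(2023)]{Du}
V.~Dubach. Increasing subsequences of linear size in random permutations and the Robinson--Schensted tableaux of permutons. arXiv:2307.05768 (2023).

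\bibitem[Epple and Huang(2020)]{EH}
D.~A. Epple and J.~Huang. $(k,l)$-colourings and Ferrers diagram representations of cographs. arXiv:2008.03579 (2020).

\bibitem[Flajolet and Sedgewick(2009)]{FS}
P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press (2009).

\bibitem[Greene(1974)]{Gr}
C.~Greene. An extension of Schensted's theorem. \emph{Adv. Math.} \textbf{14}, 254--265 (1974).

\bibitem[Logan and Shepp(1977)]{LS}
B.~F. Logan and L.~A. Shepp. A variational problem for random Young tableaux. \emph{Adv. Math.} \textbf{26}, 206--222 (1977).

\bibitem[Lyons et~al.(1995)]{LPP}
R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} \textbf{23}, 1125--1138 (1995).

\bibitem[Omey and Willekens(1986)]{OW}
E.~Omey and E.~Willekens. Second order behaviour of the tail of a subordinated probability distribution. \emph{Stochastic Process. Appl.} \textbf{21}, 339--353 (1986).

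\bibitem[Panagiotou and Stufler(2018)]{PS}
K.~Panagiotou and B.~Stufler. Scaling limits of random P\'olya trees. \emph{Probab. Theory Related Fields} \textbf{170}, 801--820 (2018).

\bibitem[Sj\"ostrand(2023)]{Sj}
J.~Sj\"ostrand. Monotone subsequences in locally uniform random permutations. \emph{Ann. Probab.} \textbf{51}, 1502--1547 (2023).

\bibitem[Stufler(2021)]{St}
B.~Stufler. Graphon convergence of random cographs. \emph{Random Structures Algorithms} \textbf{59} (2021). Numbered references are to the arXiv version of June 2019.

\bibitem[Vershik and Kerov(1977)]{VK}
A.~M. Vershik and S.~V. Kerov. Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux. \emph{Soviet Math. Dokl.} \textbf{18}, 527--531 (1977).

\end{thebibliography}

\end{document}
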